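\documentclass[12pt]{amsart}

\usepackage{geometry,enumitem,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\epsilon}

\title[Skorokhod Embeddings and Bounded Stopping Rates]{Bounded Stopping Rates and Dual Attainment for Optimal Skorokhod Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghoussoub, Kim and Palmer that the Eulerian optimal Skorokhod embedding problem with a bounded Lagrangian, and its Hamilton-Jacobi-Bellman dual, are both attained in Sobolev class in every dimension. Brownian particles are stopped at a rate at most $n$, and the end potential is optimized between two constant bounds. The first order condition and one integration by parts show that the stopped law is within $O(n^{-1/2})$ of the target. Feasibility, the absence of a duality gap, and both optimizers are then obtained by letting $n\to\infty$. The proof needs no abstract duality theorem, no normalization of dual potentials, and no theory of viscosity solutions or variational inequalities.
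\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $\mu$ and $\nu$ be probability measures on a bounded open convex set $O\subset\R^d$, let $B_t$ be Brownian motion with $B_0\sim\mu$, and let $\tau_O$ be its exit time from $O$. A Skorokhod embedding is a possibly randomized stopping time $\tau\le\tau_O$ with $B_\tau\sim\nu$. One can exist only if the measures are in subharmonic order, $\mu\prec\nu$, that is,
\[
\int_O f\,d\mu\le\int_O f\,d\nu\quad\hbox{for every smooth subharmonic $f$ on $O$.}
\]
The converse goes back to Rost \cite{Rost}. Beiglb\"ock, Cox and Huesmann \cite{BCH} developed a transport theory for embeddings of least cost. For costs of the form $\E[\int_0^\tau L(t,B_t)dt]$, Ghoussoub, Kim and Palmer \cite{GKP1} rewrote the problem in terms of mass flows and proved that its dual has an optimizer in a Sobolev class. Our purpose is to give a simpler proof of their theorem.

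We work under their hypotheses.
\begin{enumerate}[label=\textbf{(S\arabic*)},start=0]
\item\label{S0} The supports of $\mu$ and $\nu$ are compact subsets of $O$.
\item\label{S1} $\mu$ and $\nu$ have densities in $L^2(O)$, denoted by the same letters.
\item\label{S2} $\mu\prec\nu$.
\end{enumerate}
\begin{enumerate}[label=\textbf{(H\arabic*)},start=0]
\item\label{H0} $L$ is continuous and nonnegative on $Q:=\R^+\times\overline O$, where $\R^+=[0,\infty)$.
\item\label{H1} $L\le D$ for a constant $D$.
\end{enumerate}
We fix $0<\gamma<\lambda$, where $\lambda$ is the first Dirichlet eigenvalue of $-\frac12\Delta$ on $O$, and we write $\|\cdot\|$ for the norm of $L^2(O)$.

\subsection{The Eulerian problem and its dual}

Let $C_{-\gamma}$ be the Banach space of continuous $w$ on $Q$ such that $e^{-\gamma t}w\to0$ uniformly as $t\to\infty$. Its dual $\mathcal M_\gamma$ consists of the measures that integrate $e^{\gamma t}$. We write $w\in C^{1,2}_{-\gamma}$ if $w\in C^{1,2}(Q)$ and $w,\partial_tw,\nabla^2w\in C_{-\gamma}$. A pair of nonnegative measures $\eta,\rho\in\mathcal M_\gamma$ is \emph{admissible} if the spatial marginal of $\rho$ is $\nu$ and
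\begin{equation}\label{eqn:evolution}
\int_Q w\,d\rho=\int_O w(0,\cdot)\,d\mu+\int_Q\Big(\partial_tw+\frac12\Delta w\Big)d\eta\quad\hbox{for all }w\in C^{1,2}_{-\gamma}.
\end{equation}
Here $\eta$ describes the moving particles and $\rho$ the stopped ones. Set
\begin{align*}
\I(\psi,J)&:=\int_O\psi\,d\nu-\int_OJ(0,\cdot)\,d\mu,\\
V_\psi[J]&:=\min\Big\{J-\psi,\ -\partial_tJ-\frac12\Delta J+L\Big\}.
\end{align*}
The primal and dual problems are
\begin{align*}
\mathcal P_1(\mu,\nu)&:=\inf\Big\{\int_QL\,d\eta;\ (\eta,\rho)\hbox{ admissible}\Big\},\\
\mathcal D_1(\mu,\nu)&:=\sup\Big\{\I(\psi,J);\ \psi\in C(\overline O),\ J\in C^{1,2}_{-\gamma},\ V_\psi[J]\ge0\Big\}.
\end{align*}
Taking $w=J$ in \eqref{eqn:evolution} gives
\begin{equation}\label{eqn:easy}
\mathcal D_1(\mu,\nu)\le\mathcal P_1(\mu,\nu).
\end{equation}

\subsection{Attainment and complementary slackness}

For a Hilbert space $Y$, let $L^2_{\pm\gamma}(\R^+;Y)$ have the squared norm $\int_0^\infty e^{\pm2\gamma t}\|f(t)\|_Y^2dt$, and let
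\[
\X:=\big\{J\in L^2_{-\gamma}(\R^+;H^1_0(O));\ \partial_tJ\in L^2_{-\gamma}(\R^+;H^{-1}(O))\big\}.
\]
This Hilbert space maps continuously into $C([0,T];L^2(O))$ for each $T$, and its bounded continuous elements are dense in it. For $J\in\X$ and $w\in L^2_\gamma(\R^+;H^1_0(O))$, put
\[
\Lambda(J,w):=\int_0^\infty\Big[-\langle\partial_tJ,w\rangle+\int_O\Big(\frac12\nabla J\cdot\nabla w+Lw\Big)dx\Big]dt.
\]
Then $V_\psi[J]\ge0$ \emph{weakly} means that $J\ge\psi$ a.e.\ and $\Lambda(J,w)\ge0$ for all such $w\ge0$. Finally, the value function of an end potential $\psi$ is
\begin{equation}\label{eqn:value}
J_\psi(t,x):=\sup_{t\le\tau\le\tau_O}\E^{t,x}\Big[\psi(B_\tau)-\int_t^\tau L(s,B_s)ds\Big],
\end{equation}
where $\tau$ runs over the randomized stopping times of Brownian motion with $B_t=x$.

The following is \cite[Theorem 1.1]{GKP1}.

\begin{theorem}\label{thm:main}
Under {\normalfont\ref{S0}--\ref{S2}}, {\normalfont\ref{H0}} and {\normalfont\ref{H1}}, we have $\mathcal P_1(\mu,\nu)=\mathcal D_1(\mu,\nu)$, and the following hold.
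\begin{enumerate}
\item Among the pairs $(\psi,J)\in H^1_0(O)\times\X$ with $V_\psi[J]\ge0$ weakly, the functional $\I$ has a maximum, and it equals $\mathcal D_1(\mu,\nu)$.
\item The problem $\mathcal P_1(\mu,\nu)$ has a minimizer. Every minimizer $(\eta,\rho)$ belongs to $L^2_\gamma(\R^+;H^1_0(O))\times\X^*$, and for every maximizer $(\psi,J)$,
\begin{equation}\label{eqn:slackness}
\langle\rho,J-\psi\rangle+\Lambda(J,\eta)=0.
\end{equation}
\item There is a maximizer with $\psi$ bounded and lower semicontinuous on $\overline O$ and with $J=J_\psi$. For this maximizer, the pairing in \eqref{eqn:slackness} is the integral $\int_Q(J_\psi-\psi)\,d\rho$.
\end{enumerate}
\end{theorem}

The potential in (3) will be nonpositive and zero on $\partial O$. If it is extended by zero, and $L$ by any nonnegative function, the restriction $\tau\le\tau_O$ can be dropped from \eqref{eqn:value}, since $\tau\wedge\tau_O$ does at least as well as $\tau$.

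\subsection{The method and earlier work}

The proof in \cite{GKP1} takes feasibility from the Skorokhod embedding theorem and equality of values from Fenchel-Rockafellar duality. A maximizing sequence is then made compact by three successive modifications, two of which solve obstacle problems. Justifying them, and identifying the limit, requires the equivalence of viscosity, variational and probabilistic solutions. The later papers \cite{GKP2,GKP3} treat other costs and processes. The argument of \cite{GKP3}, the most streamlined we know, has the same plan: convex duality over a compact set of stopping times, normalization by r\'eduites and Snell envelopes, and a passage from viscosity to weak supersolutions. Attainment for a different, relaxed dual problem is proved in \cite{BNS}.

We impose bounds $-M\le\varphi\le0$ on the end potential from the start, so that compactness is free, and we allow stopping only at a rate at most $n$. What must be shown is that the bounds do not prevent the particles from reaching $\nu$. Let $\nu_n$ be the stopped density and $m_n$ the occupation density for the best $\varphi$. The first order condition turns out to give
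\[
\nu_n=\min\{\nu,\,n\,m_n\}.
\]
The order $\mu\prec\nu$ makes the Green potential $m$ of $\mu-\nu$ nonnegative. Therefore
\[
\frac12\|\nabla(m_n-m)\|^2=\int_O(m_n-m)(\nu-\nu_n)\le\int_Om_n(\nu-\nu_n)\le\frac{\|\nu\|^2}{4n}.
\]
This computation replaces the embedding theorem, the duality theorem and the normalization. The only nonlinear equation we need is solved by the contraction principle.

Several ingredients are borrowed. Penalization of optimal stopping, and its reading as stopping at a bounded rate, are classical \cite{BL,Krylov,DW}. Bertucci \cite{Bertucci} couples the penalized equation with a killed forward equation in mean field games, and Sokolov \cite{Sokolov} uses bounded intensities to meet finitely many constraints on the stopped law. The constraint $\varphi\le0$ amounts to treating $\nu$ as a ceiling for the stopped law. Kim and Kim \cite{KK}, relying on \cite{GKP1}, showed that such ceilings are saturated wherever particles move, and the formula for $\nu_n$ is a bounded rate analogue of this. Lemma~\ref{lem:energy} is the usual energy estimate for gradient flows \cite{Brezis}. From \cite{GKP1,GKP3} we take the form of the bounds on $\varphi$ and the idea of comparing with the constant Lagrangian $D$, and Lemma~\ref{lem:regularity} follows the mollification argument of \cite[Lemma 3.1]{GKP1}. No result of these works is assumed.

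Section~\ref{sec:rate} studies the penalized equation, Section~\ref{sec:construction} constructs the optimizers, and Section~\ref{sec:verification} verifies them. The appendix recovers one further assertion of \cite{GKP1}, which is not needed for Theorem~\ref{thm:main}.

\section{Stopping at a Bounded Rate}\label{sec:rate}

\subsection{Killed Brownian motion}

We view a randomized stopping time as a stopping time for the Brownian filtration enlarged at the initial time by an independent random variable. We use the following textbook facts; see \cite{CZ} for background.

Brownian motion killed at $\tau_O$ has the Dirichlet heat semigroup $P_s$ as its transition semigroup. The kernel is symmetric, continuous on $(0,\infty)\times O\times O$ and dominated by the Gaussian kernel, and $\|P_sf\|\le e^{-\lambda s}\|f\|$. For $f\in L^2(O)$, the potential $Gf:=\int_0^\infty P_sf\,ds$ is the solution in $H^1_0(O)$ of $-\frac12\Delta u=f$. The function $h:=G1=\E^{0,\cdot}[\tau_O]$ is continuous on $\overline O$ and zero on $\partial O$. We set $\bar h:=\max h$.

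For $k\ge0$ and bounded Borel $g$ on $Q$, let
\[
U_kg(t,x):=\E^{t,x}\Big[\int_t^{\tau_O}e^{-k(s-t)}g(s,B_s)ds\Big],\qquad U:=U_0.
\]
Then $U=U_k+kU_kU$. The function $v=Ug$ is continuous on $Q$, with $|v|\le\|g\|_\infty h$. By the strong Markov property, for every randomized stopping time $t\le\tau\le\tau_O$,
\begin{equation}\label{eqn:Dynkin}
v(t,x)=\E^{t,x}\Big[v(\tau,B_\tau)+\int_t^\tau g(s,B_s)ds\Big].
\end{equation}
Moreover $v\in\X$, both $\partial_tv$ and $\Delta v$ lie in $L^2_{-\gamma}(\R^+;L^2(O))$, the function $\|\nabla v\|^2$ is locally absolutely continuous in $t$, and
\begin{equation}\label{eqn:linear}
-\partial_tv-\frac12\Delta v=g,\qquad\frac{d}{dt}\|\nabla v\|^2=-2\int_O\Delta v\,\partial_tv.
\end{equation}
To see this, expand in Dirichlet eigenfunctions with eigenvalues $\lambda_j$. The coefficient $v_j(t)=\int_0^\infty e^{-\lambda_js}g_j(t+s)ds$ has $L^2_{-\gamma}$ norm at most $(\lambda_j-\gamma)^{-1}$ times that of $g_j$.

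\subsection{The penalized equation}

Let $M:=(D+1)\bar h+1$ and
\[
\B:=\big\{\varphi:\overline O\to[-M,0]\hbox{ Borel};\ \varphi=0\hbox{ on }\partial O\big\}.
\]
For an integer $n\ge1$, define a smoothing $\beta_n$ of $u\mapsto nu^+$ by
\[
\beta_n(0)=0,\qquad\beta_n'(u)=n\min\big\{1,(1+n^2u)^+\big\}.
\]
It is convex, and $\beta_n(u)\ge\max\{nu,-1/n\}$. Its derivative is Lipschitz, takes values in $[0,n]$, and equals $n$ for $u\ge0$ and $0$ for $u\le-1$.

\begin{lemma}\label{lem:penalized}
For each $\varphi\in\B$ there is a unique bounded Borel solution $J=J^n_\varphi$ of
\begin{equation}\label{eqn:penalized}
J=U\big[\beta_n(\varphi-J)-L\big].
\end{equation}
It is continuous and satisfies
\begin{equation}\label{eqn:bounds}
-(D+1)h\le J\le0,\qquad J\ge U_n[n\varphi-D].
\end{equation}
For fixed $n$, the map $\varphi\mapsto J^n_\varphi$ is Lipschitz in the supremum norm. The solution is nonincreasing as a function of $L$, and it is independent of $t$ when $L$ is constant.
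\end{lemma}

\begin{proof}
By Jensen's inequality, $nU_n1=1-\E^{0,\cdot}[e^{-n\tau_O}]\le1-e^{-n\bar h}<1$. Hence $Ug$ is the only bounded solution of $v=U_n[nv+g]$, and \eqref{eqn:penalized} is equivalent to
\[
J=SJ:=U_n\big[nJ+\beta_n(\varphi-J)-L\big].
\]
The expression $nJ+\beta_n(\varphi-J)$ is nondecreasing and $n$-Lipschitz in each of $J$ and $\varphi$. So $S$ is an order preserving contraction, and its fixed point is Lipschitz in $\varphi$. Iterating from $0$, and noting that $S0\le0$, we get $J\le0$ and the two claims about $L$. The lower bounds follow from $\beta_n\ge-1$ in \eqref{eqn:penalized}, and from $\beta_n(u)\ge nu$ in $J=SJ$.
\end{proof}

To $\varphi\in\B$ we attach the function $r_\varphi:=\varphi-J^n_\varphi$ and the rule that stops at rate $\beta_n'(r_\varphi)$. That is, with $\xi$ an independent exponential variable of mean one,
\[
\sigma_\varphi:=\tau_O\wedge\inf\Big\{s\ge t;\ \int_t^s\beta_n'(r_\varphi)(u,B_u)du\ge\xi\Big\}.
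\]
From now on, integrands along the path are evaluated at $(s,B_s)$.

\begin{lemma}\label{lem:identity}
For $\varphi,\zeta\in\B$ and $\sigma=\sigma_\varphi$,
\begin{equation}\label{eqn:identity}
\E^{t,x}\Big[\zeta(B_\sigma)-\int_t^\sigma L\,ds\Big]-J^n_\zeta(t,x)=\E^{t,x}\Big[\int_t^\sigma\big(\beta_n'(r_\varphi)r_\zeta-\beta_n(r_\zeta)\big)ds\Big].
\end{equation}
When $\zeta=\varphi$, the integrand on the right is nonnegative. In particular, $J^n_\varphi\le J_\varphi$.
\end{lemma}

\begin{proof}
Let $a=\beta_n'(r_\varphi)$. If $F$ is bounded, Borel and zero on $\R^+\times\partial O$, then
\begin{equation}\label{eqn:rate}
\E^{t,x}\big[F(\sigma,B_\sigma)\big]=\E^{t,x}\Big[\int_t^\sigma aF\,ds\Big],
\end{equation}
because averaging over $\xi$ turns both sides into $\E^{t,x}[\int_t^{\tau_O}aF\exp(-\int_t^sa)\,ds]$. By \eqref{eqn:Dynkin}, the left side of \eqref{eqn:identity} is $\E^{t,x}[r_\zeta(\sigma,B_\sigma)-\int_t^\sigma\beta_n(r_\zeta)ds]$. Now take $F=r_\zeta$. Finally, $u\beta_n'(u)\ge\beta_n(u)$ by convexity.
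\end{proof}

\begin{lemma}\label{lem:energy}
There is $C=C(O,D,\gamma)$ such that, for all $n$ and all $\varphi\in\B$,
\[
\int_0^\infty e^{-2\gamma t}\Big(\|\partial_tJ^n_\varphi\|^2+\|\nabla J^n_\varphi\|^2+n\|r_\varphi^+\|^2\Big)dt\le C.
\]
\end{lemma}

\begin{proof}
Write $J=J^n_\varphi$, $r=r_\varphi$ and $\mathcal E(t)=\frac14\|\nabla J\|^2+\frac n2\|r^+\|^2$. By \eqref{eqn:linear},
\[
-\frac12\Delta J-nr^+=\partial_tJ+f,\qquad\hbox{where }|f|\le D+1.
\]
Multiply by $J$ and use $r^+\le-J\le M$. Separately, multiply by $\partial_tJ=-\partial_tr$. After integration over $O$, these give
\[
\mathcal E\le C\big(1+\|\partial_tJ\|\big),\qquad\mathcal E'\ge\frac12\|\partial_tJ\|^2-C.
\]
The finite quantity $Z=\int_0^\infty e^{-2\gamma t}\|\partial_tJ\|^2dt$ therefore satisfies
\[
\frac Z2-C\le\int_0^\infty e^{-2\gamma t}\mathcal E'\,dt\le2\gamma\int_0^\infty e^{-2\gamma t}\mathcal E\,dt\le C\big(1+\sqrt Z\big).
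\]
This bounds $Z$, and then the integral of $e^{-2\gamma t}\mathcal E$.
\end{proof}

\subsection{The value function}

\begin{proposition}\label{prop:value}
Let $\psi\in\B$ be lower semicontinuous.
\begin{enumerate}
\item If $\varphi_n\in\B$ and $\liminf J^n_{\varphi_n}\ge\psi$ on $Q$ along a sequence $n\to\infty$, then $\liminf J^n_{\varphi_n}\ge J_\psi$ on $Q$ along that sequence.
\item $J^n_\psi\to J_\psi$ pointwise on $Q$ and weakly in $\X$, and $V_\psi[J_\psi]\ge0$ weakly.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eqn:Dynkin} and $\beta_n\ge-1/n$, every $\tau$ in \eqref{eqn:value} satisfies
\[
J^n_{\varphi_n}(t,x)\ge\E^{t,x}\Big[J^n_{\varphi_n}(\tau,B_\tau)-\int_t^\tau L\,ds\Big]-\frac{\bar h}n.
\]
Fatou's lemma gives (1).

By \eqref{eqn:bounds}, $J^n_\psi(t,x)\ge\E^{0,x}[\psi(B_{\tau_O\wedge(\xi/n)})]-D/n$. Lower semicontinuity yields $\liminf J^n_\psi\ge\psi$, so (1) and Lemma~\ref{lem:identity} give pointwise convergence. The sequence is uniformly bounded, and it is bounded in $\X$ by Lemma~\ref{lem:energy}. Hence it also converges weakly in $\X$, and $J_\psi(0,\cdot)$ agrees with the trace of $J_\psi$ at $t=0$. Clearly $J_\psi\ge\psi$. For $w\ge0$,
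\[
\Lambda(J_\psi,w)=\lim_n\Lambda(J^n_\psi,w)=\lim_n\int_Q\beta_n(\psi-J^n_\psi)\,w\ge0,
\]
again because $\beta_n\ge-1/n$.
\end{proof}

\section{Construction of the Optimizers}\label{sec:construction}

\subsection{Saturation of the target}

We now start at time $0$ with $B_0\sim\mu$. For $\varphi\in\B$ and $\sigma=\sigma_\varphi$, let $\rho_\varphi$ be the law of $(\sigma,B_\sigma)$, and define $\eta_\varphi$ by $\int g\,d\eta_\varphi=\E[\int_0^\sigma g\,ds]$. Since $\sigma\le\tau_O$, this measure has a density $\eta_\varphi(t,\cdot)\le P_t\mu$. Put
\[
m_\varphi:=\int_0^\infty\eta_\varphi\,dt,\qquad\nu_\varphi:=\int_0^\infty\beta_n'(r_\varphi)\,\eta_\varphi\,dt.
\]
Both lie in $L^2(O)$, as $0\le\nu_\varphi\le nm_\varphi\le nG\mu$. By \eqref{eqn:rate}, $\nu_\varphi$ is the density in $O$ of the law of $B_\sigma$, and the remaining mass of that law is on $\partial O$. For bounded $g=g(x)$, formula \eqref{eqn:Dynkin} gives $\int_O(\mu-\nu_\varphi)Gg=\int_Om_\varphi g$. Thus
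\begin{equation}\label{eqn:occupation}
m_\varphi=G(\mu-\nu_\varphi).
\end{equation}

The next proposition is the main step.

\begin{proposition}\label{prop:saturation}
The functional $\Phi_n(\varphi):=\I(\varphi,J^n_\varphi)$ has a maximizer $\varphi_n$ in $\B$. The associated $\eta_n$ and $\nu_n$ satisfy
\begin{equation}\label{eqn:saturation}
\int_QL\,d\eta_n\le\Phi_n(\varphi_n),\qquad\|\nu-\nu_n\|_{L^1(O)}\le\frac{C(O,\nu)}{\sqrt n}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: A maximizer exists.} Integrating \eqref{eqn:identity} at $t=0$ against $\mu$ gives
\begin{equation}\label{eqn:Phi}
\Phi_n(\zeta)=\int_QL\,d\eta_\varphi+\int_O\zeta(\nu-\nu_\varphi)+\int_Q\big(\beta_n'(r_\varphi)r_\zeta-\beta_n(r_\zeta)\big)d\eta_\varphi.
\end{equation}
Subtracting the case $\zeta=\varphi$, we find
\begin{equation}\label{eqn:expansion}
\Phi_n(\zeta)=\Phi_n(\varphi)+\int_O(\zeta-\varphi)(\nu-\nu_\varphi)-R,
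\end{equation}
where
\[
R=\int_Q\big(\beta_n(r_\zeta)-\beta_n(r_\varphi)-\beta_n'(r_\varphi)(r_\zeta-r_\varphi)\big)d\eta_\varphi.
\]
Convexity gives $R\ge0$. Since $\beta_n'$ and $\varphi\mapsto r_\varphi$ are Lipschitz, $R\le C_n\|\zeta-\varphi\|_\infty^2$. A maximizing sequence $\zeta_k$ has a subsequence that converges weakly in $L^2(O)$ to some $\varphi\in\B$. Then \eqref{eqn:expansion} shows that $\lim\Phi_n(\zeta_k)\le\Phi_n(\varphi)$, so $\varphi_n:=\varphi$ is a maximizer.

{\bf Step 2: The first order condition.} Apply \eqref{eqn:expansion} to $\varphi_n+\ep(\zeta-\varphi_n)$, divide by $\ep$ and let $\ep\downarrow0$. We get $\int_O(\zeta-\varphi_n)(\nu-\nu_n)\le0$ for all $\zeta\in\B$. Hence, almost everywhere,
\[
\varphi_n=-M\ \hbox{ on }\{\nu_n>\nu\},\qquad\varphi_n=0\ \hbox{ on }\{\nu_n<\nu\}.
\]
If $\varphi_n(x)=-M$, then $r_{\varphi_n}(\cdot,x)\le-1$ by \eqref{eqn:bounds}. The stopping rate at $x$ is then always zero, and $\nu_n(x)=0$. So the first set is null. If $\varphi_n(x)=0$, then $r_{\varphi_n}(\cdot,x)\ge0$. The rate is then always $n$, and $\nu_n(x)=nm_n(x)$. We conclude that
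\begin{equation}\label{eqn:first_order}
\nu_n=\min\{\nu,\,nm_n\},\qquad\varphi_n(\nu-\nu_n)=0.
\end{equation}
In \eqref{eqn:Phi} with $\zeta=\varphi=\varphi_n$, the second integral is thus zero, and the third is nonnegative by Lemma~\ref{lem:identity}. This proves the first inequality in \eqref{eqn:saturation}.

{\bf Step 3: The target is almost reached.} Let $m:=G(\mu-\nu)$. For $0\le g\in C_c^\infty(O)$, the function $-Gg$ is smooth and subharmonic, so \ref{S2} gives $\int_Omg=\int_O(\mu-\nu)Gg\ge0$. Hence $m\ge0$. By \eqref{eqn:occupation}, $m_n-m=G(\nu-\nu_n)$, and \eqref{eqn:first_order} yields
\begin{align*}
\frac12\|\nabla(m_n-m)\|^2&=\int_O(m_n-m)(\nu-\nu_n)\\
&\le\int_Om_n(\nu-\nu_n)=\frac1n\int_O\nu_n(\nu-\nu_n)\le\frac{\|\nu\|^2}{4n}.
\end{align*}
Choose $\chi\in C_c^\infty(O)$ equal to $1$ on the support of $\nu$. Since $0\le\nu_n\le\nu$,
\[
\|\nu-\nu_n\|_{L^1(O)}=\int_O\chi(\nu-\nu_n)=\frac12\int_O\nabla\chi\cdot\nabla(m_n-m)\le\frac{\|\nabla\chi\|\,\|\nu\|}{\sqrt{8n}}.\qedhere
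\]
\end{proof}

\subsection{Removing the bound on the rate}

\begin{proposition}\label{prop:limit}
There exist an admissible pair $(\eta,\rho)$ and a lower semicontinuous $\psi\in\B\cap H^1_0(O)$ such that
\[
\int_QL\,d\eta\le\I(\psi,J_\psi).
\]
\end{proposition}

\begin{proof}
We pass to subsequences without relabeling.

{\bf Step 1: The flow.} We have $\mathbb P(\tau_O>t)=\int_OP_t\mu\le Ce^{-\lambda t}$, so $\E[e^{\gamma\tau_O}]<\infty$. Hence the measures $\eta_n,\rho_n$ attached to $\varphi_n$ are bounded in $\mathcal M_\gamma$, and they satisfy \eqref{eqn:evolution} by It\^o's formula and dominated convergence. Let $(\eta,\rho)$ be a weak* limit. It is nonnegative and satisfies \eqref{eqn:evolution}, and $\int L\,d\eta_n\to\int L\,d\eta$. The spatial marginal of $\rho_n$ is a probability measure that equals $\nu_n$ in $O$, so by \eqref{eqn:saturation} it tends to $\nu$ in total variation. Since $C(\overline O)\subset C_{-\gamma}$, the spatial marginal of $\rho$ is $\nu$. Thus $(\eta,\rho)$ is admissible.

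{\bf Step 2: The end potential.} Let $\psi_n$ solve \eqref{eqn:penalized} with $\varphi=\varphi_n$ and with $L$ replaced by $D$. By Lemmas~\ref{lem:penalized} and~\ref{lem:energy}, $\psi_n$ is a function of $x$ alone, it lies in $H^1_0(O)$, and
\begin{equation}\label{eqn:psi_n}
\psi_n\le J^n_{\varphi_n},\qquad\|\nabla\psi_n\|^2+n\|(\varphi_n-\psi_n)^+\|^2\le C.
\end{equation}
Let $\psi$ be a weak limit of $\psi_n$ in $H^1_0(O)$. To choose its representative, set
\[
p:=\psi+(D+1)h,\qquad p_n:=\psi_n+(D+1)h=G\big[\beta_n(\varphi_n-\psi_n)+1\big].
\]
Each $p_n$ is the potential of a nonnegative function. So $P_sp_n$ is nonincreasing in $s$, and $0\le P_sp_n\le p_n\le(D+1)h$. For $s>0$ the kernel of $P_s$ is bounded, whence $P_sp_n\to P_sp$ at every point of $O$. The continuous functions $P_sp$ therefore increase as $s\downarrow0$, and they converge to $p$ in $L^2(O)$. We represent $p$ by their supremum, extended by zero to $\partial O$. It is lower semicontinuous on $\overline O$, and $0\le p\le\liminf p_n\le(D+1)h$. Accordingly, $\psi\in\B$ is lower semicontinuous and $\psi\le\liminf\psi_n$ everywhere.

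{\bf Step 3: The values.} The first part of \eqref{eqn:psi_n} and Proposition~\ref{prop:value}(1) give $\liminf J^n_{\varphi_n}\ge J_\psi$. The second part gives $\limsup\int\varphi_n\,d\nu\le\int\psi\,d\nu$. By \eqref{eqn:saturation} and Fatou's lemma,
\[
\int_QL\,d\eta\le\limsup_n\Big(\int_O\varphi_n\,d\nu-\int_OJ^n_{\varphi_n}(0,\cdot)\,d\mu\Big)\le\I(\psi,J_\psi).\qedhere
\]
\end{proof}

\section{Regularity and Verification}\label{sec:verification}

It remains to connect the Sobolev classes with the smooth functions and measures that define $\mathcal D_1$ and $\mathcal P_1$. This takes one mollification on each side.

\subsection{Two mollifications}

\begin{lemma}\label{lem:smoothing}
If $(\psi,J)\in H^1_0(O)\times\X$ and $V_\psi[J]\ge0$ weakly, then $\I(\psi,J)\le\mathcal D_1(\mu,\nu)$.
\end{lemma}

\begin{proof}
Fix a probability density $k\in C_c^\infty((0,1)\times O)$. For $0<\ep<1$ and $\theta=1-\ep$, set
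\[
f_\ep(t,x):=\iint f(\theta^2t+\ep s,\ \theta x+\ep y)\,k(s,y)\,ds\,dy,\qquad(t,x)\in Q.
\]
As $O$ is convex, this tests $f$ against a nonnegative element of $C_c^\infty((0,\infty)\times O)$. So $\psi_\ep$ and $J_\ep$ are smooth up to the boundary, and
\[
J_\ep\ge\psi_\ep,\qquad\partial_tJ_\ep+\frac12\Delta J_\ep\le\theta^2L_\ep\le L_\ep.
\]
By Cauchy-Schwarz, $J_\ep$ and each of its derivatives are bounded by a multiple of $e^{\gamma\theta^2t}$, so $J_\ep\in C^{1,2}_{-\gamma}$. Also $\psi_\ep\to\psi$ and $J_\ep(0,\cdot)\to J(0,\cdot)$ in $L^2(O)$.

Take a quadratic polynomial $q$ with $q\ge0$ on $\overline O$ and $\frac12\Delta q=-2$, and take $0<\kappa<\gamma$ with $\kappa q\le1$ on $\overline O$. Then $b:=e^{\kappa t}q$ satisfies $\partial_tb+\frac12\Delta b\le-e^{\kappa t}$. Because $L$ is bounded and continuous, $c_\ep:=\sup_Qe^{-\kappa t}|L_\ep-L|\to0$. The pair $(\psi_\ep,J_\ep+c_\ep b)$ is allowed in $\mathcal D_1(\mu,\nu)$, and its value tends to $\I(\psi,J)$.
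\end{proof}

\begin{lemma}\label{lem:regularity}
If $(\eta,\rho)$ is admissible, then $\eta\in L^2_\gamma(\R^+;H^1_0(O))$. The continuous linear functional on $\X$ given by
\begin{equation}\label{eqn:pairing}
\langle\rho,w\rangle:=\int_Ow(0,\cdot)\,d\mu+\int_0^\infty\Big[\langle\partial_tw,\eta\rangle-\frac12\int_O\nabla w\cdot\nabla\eta\Big]dt
\end{equation}
equals $\int_Qw\,d\rho$ when $w\in\X$ is bounded and continuous. Thus $\rho\in\X^*$.
\end{lemma}

\begin{proof}
Let $K\subset O$ be the convex hull of the supports of $\mu$ and $\nu$. By \eqref{eqn:evolution}, the spatial marginal $\bar\eta$ of $\eta$ solves $-\frac12\Delta\bar\eta=\mu-\nu$ in $\R^d$. It is harmonic off $K$ and zero off $\overline O$. Every component of $\R^d\setminus K$ is unbounded, so $\bar\eta$ vanishes off $K$ by analyticity. Hence $\eta$ and $\rho$ are carried by $\R^+\times K$.

Extend both by zero to $\R\times\R^d$. Convolve them with a product $\alpha^\ep(t)k^\ep(x)$ of nonnegative mollifiers of width $\ep$, where $\alpha^\ep$ is supported in $(0,\ep)$. For small $\ep$ the results vanish near $\partial O$, and \eqref{eqn:evolution} becomes
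\begin{equation}\label{eqn:mollified}
\partial_t\eta^\ep-\frac12\Delta\eta^\ep+\rho^\ep=\alpha^\ep(t)\,(k^\ep*\mu),\qquad\eta^\ep(0,\cdot)=0.
\end{equation}
Multiplying by $2\eta^\ep$ and using $\rho^\ep\eta^\ep\ge0$, we obtain
\[
\frac d{dt}\|\eta^\ep\|^2+\|\nabla\eta^\ep\|^2\le2\alpha^\ep\|\mu\|\,\|\eta^\ep\|.
\]
This first gives $\|\eta^\ep\|\le\|\mu\|$. Next multiply it by $e^{2\gamma t}$, integrate, and use Poincar\'e's inequality $2\lambda\|\eta^\ep\|^2\le\|\nabla\eta^\ep\|^2$ to get
\[
\Big(1-\frac\gamma\lambda\Big)\int_0^\infty e^{2\gamma t}\|\nabla\eta^\ep\|^2dt\le2e^{2\gamma\ep}\|\mu\|^2.
\]
So $\eta^\ep\rightharpoonup\eta$ in $L^2_\gamma(\R^+;H^1_0(O))$. Finally, multiply \eqref{eqn:mollified} by a bounded continuous $w\in\X$ and integrate by parts. No term appears at $t=\infty$, since $\int_Ow\eta^\ep$ is integrable in $t$. Letting $\ep\to0$ gives $\int_Qw\,d\rho=\langle\rho,w\rangle$.
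\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(\eta,\rho)$ and $\psi$ from Proposition~\ref{prop:limit}. By Proposition~\ref{prop:value}, $J_\psi\in\X$ and $V_\psi[J_\psi]\ge0$ weakly. Lemma~\ref{lem:smoothing} and \eqref{eqn:easy} then give
\[
\mathcal P_1(\mu,\nu)\le\int_QL\,d\eta\le\I(\psi,J_\psi)\le\mathcal D_1(\mu,\nu)\le\mathcal P_1(\mu,\nu).
\]
Equality holds throughout. So $(\eta,\rho)$ is a minimizer, and by Lemma~\ref{lem:smoothing} the pair $(\psi,J_\psi)$ is a maximizer in the Sobolev class.

Now let $(\eta,\rho)$ be any minimizer and $(\tilde\psi,\tilde J)$ any maximizer. Lemma~\ref{lem:regularity} gives the regularity in (2). The identity $\langle\rho,f\rangle=\int f\,d\nu$ holds for $f\in C_c^\infty(O)$, and by density for $f\in H^1_0(O)$. Together with \eqref{eqn:pairing}, it yields
\[
\langle\rho,\tilde J-\tilde\psi\rangle+\Lambda(\tilde J,\eta)=\int_QL\,d\eta-\I(\tilde\psi,\tilde J)=0.
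\]

For the last assertion of (3), note that $\langle\rho,J^n_\psi\rangle=\int_QJ^n_\psi\,d\rho$ by Lemma~\ref{lem:regularity}. Both sides pass to the limit by Proposition~\ref{prop:value}(2) and dominated convergence. Since also $\langle\rho,\psi\rangle=\int\psi\,d\nu=\int_Q\psi\,d\rho$, we get $\langle\rho,J_\psi-\psi\rangle=\int_Q(J_\psi-\psi)\,d\rho$.
\end{proof}

\begin{remark}\label{rem:time}
Lemma~{\normalfont\ref{lem:energy}} gives $\partial_tJ_\psi\in L^2_{-\gamma}(\R^+;L^2(O))$, which is more than membership in $\X$ requires. The order $\mu\prec\nu$ was used only once, to show that $m\ge0$.
\end{remark}

\appendix

\section{The Minimal Weak Solution}

In \cite[Theorem 3.5]{GKP1} the optimal $J_\psi$ is also described as the minimal weak solution of $V_\psi[J]=0$. A \emph{weak solution} is a function $J\in\X$ with $J\ge\psi$ such that $\Lambda(J,w)\ge0$ for all $w\in L^2_\gamma(\R^+;H^1_0(O))$ with $J+w\ge\psi$. This description follows from Section~\ref{sec:rate} by the standard arguments of the penalty method \cite{BL}.

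\begin{proposition}
Let $\psi\in\B\cap H^1_0(O)$ be lower semicontinuous. Then $J_\psi$ is lower semicontinuous and is a weak solution. Moreover, $J_\psi\le\tilde J$ a.e.\ for every $\tilde J\in\X$ with $V_\psi[\tilde J]\ge0$ weakly.
\end{proposition}

\begin{proof}
Write $J=J_\psi$ and $J^n=J^n_\psi$. By Lemma~\ref{lem:identity} and Proposition~\ref{prop:value}, $J=\sup_nJ^n$, which is lower semicontinuous.

Let $J+w\ge\psi$. By truncation we may assume that $w=0$ for $t>T$. Put $w_n=(w+J-J^n)\mathbf 1_{\{t\le T\}}$. For $t\le T$ we have $w_n\ge\psi-J^n$, so
\[
\Lambda(J^n,w_n)=\int_Q\beta_n(\psi-J^n)\,w_n\ge-\frac1n\int_Q|w_n|.
\]
In $L^2((0,T)\times O)$ we have $w_n\to w$ strongly, while $\partial_tJ^n\rightharpoonup\partial_tJ$ and $\nabla J^n\rightharpoonup\nabla J$. Weak lower semicontinuity of $\iint|\nabla J^n|^2$ gives $\Lambda(J,w)\ge\limsup\Lambda(J^n,w_n)\ge0$.

For minimality, let $z=(J-\tilde J)^+$ and $w=e^{-2\gamma t}z$. Then $w\ge0$ and $J-w\ge\psi$, so
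\[
0\ge\Lambda(J,w)-\Lambda(\tilde J,w)=\frac12\|z(0,\cdot)\|^2+\int_0^\infty e^{-2\gamma t}\Big(\frac12\|\nabla z\|^2-\gamma\|z\|^2\Big)dt.
\]
Since $\gamma<\lambda$, this forces $z=0$.
\end{proof}

\end{document}
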